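# EXOTIC MINIMAL SETS FROM TOEPLITZ SUBSHIFTS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Boroński, Clark and Oprocha proved that a volume preserving diffeomorphism of a 4-manifold can have a hereditarily indecomposable minimal continuum on which it is weakly mixing and has finite positive entropy. We give a short proof, applying their pseudo-suspension to a Toeplitz subshift. Minimality and hereditary indecomposability then both reduce to the connectedness of the finite covers of the pseudo-circle. Weak mixing is automatic, since we show that every minimal homeomorphism of a hereditarily indecomposable continuum is weakly mixing. As in the original proof, the starting point is Handel's zero entropy diffeomorphism of the annulus, but no details of its construction are needed.

## 1. INTRODUCTION

A *continuum* is a nonempty compact connected metric space. It is *hereditarily indecomposable* if none of its subcontinua is the union of two smaller ones. Equivalently, any two subcontinua that meet are *nested*: one contains the other. Such spaces contain no arcs, yet they arise in smooth dynamics. In 1982 Handel [6] realized one of them, Bing's pseudo-circle [2], as a minimal set of an area preserving $C^\infty$ diffeomorphism.

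Handel's example has zero topological entropy, and Mouron [12] showed that shift homeomorphisms of the pseudo-arc have entropy $0$ or $\infty$. For a long time it was unknown whether a hereditarily indecomposable continuum could carry a homeomorphism with any other entropy. Boroński, Clark and Oprocha settled this in the following strong form [4, Theorem 1.2].

**THEOREM 1.1.** *There are a volume preserving $C^\infty$ diffeomorphism $F$ of a compact 4-dimensional manifold $M$ and a hereditarily indecomposable continuum $X\subset M$ such that:*

1. *$X$ is a minimal set of $F$, and $0<h_{\rm top}(F|_X)<\infty$;*
2. *$F|_X$ is weakly mixing.*

As in [4], weak mixing is meant in the topological sense, and $M$ is the product of an interval with the mapping torus of a hyperbolic toral automorphism. Later Boroński, Činč and Oprocha [3] realized every value of entropy on the pseudo-arc. This does not give Theorem 1.1, since the pseudo-arc has the fixed point property. We know of no proof of Theorem 1.1 other than the original one.

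The purpose of this note is to give a simpler proof. We keep the *pseudo-suspension* introduced in [4], a bundle over Handel's pseudo-circle whose fibre is a Cantor system. In [4] the fibre is a weakly mixing minimal system of positive entropy, and its weak mixing is used to prove both minimality and weak mixing of the bundle. The following fact frees us from that choice.

**THEOREM 1.2.** *Every minimal homeomorphism of a hereditarily indecomposable continuum is weakly mixing.*

We may therefore take a Toeplitz subshift as the fibre. It is easy to write down, and its finite cyclic factors reduce the main questions to bundles with finite fibre. This removes the following parts of the proof in [4]:

- the Anosov–Katok approximation scheme, with its speed adjusted to the fibre to obtain minimality (Sections 2.1 and 4 there);
- uniform rigidity, rotation numbers and the entropy formula (Sections 2.2 and 6);
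- the Bellamy–Lewis theorem [1] that the infinite cyclic cover of the pseudo-circle compactifies to a pseudo-arc (Section 3.3);
- the return time argument that combines weak mixing of the base and of the fibre (Section 5);
- Markov partitions, mixing strictly ergodic subshifts of positive entropy, and the entropy of finite-to-one factors (Section 8).

Besides elementary continuum theory, we quote three results, all of which are also used in [4]. They are Handel's theorem, the eigenfunction criterion for weak mixing, and finiteness of entropy for diffeomorphisms. No result of [4] is used.

Two of our steps have close precedents. Following a suggestion of Thurston, Handel [6] proved that his map has no circle rotation as a factor, and weak mixing of that map is deduced in [4, Corollary 5.4]. Theorem 1.2 is a general form of this observation. We have not seen it stated in this generality, but we claim no priority for the underlying idea. Finite covers of the pseudo-circle were studied by Heath [7]. They are used in [4, Section 9] and [5] for the zero entropy case of an odometer fibre, where their minimality is obtained by going back to Handel's construction.

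## 2. PRELIMINARIES

2.1. **Standard facts.** We use the following properties of continua; see [13, Chapters I, IV and V].

- The intersection of a nested family of continua is a continuum.
- Every sequence of subcontinua of a continuum has a subsequence converging to a subcontinuum in the Hausdorff metric.
- Every component of a proper closed subset $E$ of a continuum meets the boundary of $E$ (*boundary bumping*).
- If $x$ is a point of a nondegenerate continuum $K$, the proper subcontinua of $K$ containing $x$ have dense union in $K$.

A homeomorphism $T$ of a compact metric space $X$ is *weakly mixing* if $T\times T$ is transitive. An *eigenfunction* is a continuous map $\chi\colon X\to\mathbb R/\mathbb Z$ such that $\chi\circ T=\chi+\lambda$ for a constant $\lambda$. A minimal homeomorphism is weakly mixing if and only if all its eigenfunctions are constant [10, 14]. A $C^1$ diffeomorphism of a compact manifold has finite topological entropy [8].

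2.2. **Handel's diffeomorphism.** Let $\mathbb A=[0,1]\times\mathbb R/\mathbb Z$. We state Handel's theorem in its usual annulus form, listing only what we need.

**THEOREM 2.1** (Handel [6]). *There is an area preserving $C^\infty$ diffeomorphism $H$ of $\mathbb A$, isotopic to the identity, with a minimal set $\Psi\subset\operatorname{Int}\mathbb A$ that is an essential pseudo-circle. In particular:*

- **(P1)** *$\Psi$ is a hereditarily indecomposable continuum;*
- **(P2)** *$\Psi$ is the intersection of a decreasing sequence of essential closed annuli $A_n$;*
- **(P3)** *$\mathbb A\setminus\Psi$ has two components, one containing each boundary circle, and $\Psi$ is the frontier of both.*

Let $q\colon\widetilde{\mathbb A}=[0,1]\times\mathbb R\to\mathbb A$ be the universal covering. We write $\theta(z)$ for the second coordinate of $z\in\widetilde{\mathbb A}$, and $z\mapsto z+n$ for the deck translations. A lift $G$ of $H$ commutes with these translations, so $\theta\circ G-\theta$ is bounded. After adding a large integer to $G$, we may fix a lift $G$ and an integer $b$ such that
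$$1\le\theta(Gz)-\theta(z)\le b\qquad\text{for all }z\in\widetilde{\mathbb A}.\tag{2.1}$$

2.3. **A Toeplitz subshift.** Let $\sigma$ be the left shift on $\{0,1\}^{\mathbb Z}$. A sequence $\omega$ is *Toeplitz* if for each $i$ it is constant on $i+p\mathbb Z$ for some $p\ge1$. The next lemma is classical (see [9, 16]), and we include its proof.

**LEMMA 2.2.** *There is a minimal subshift $\Omega\subset\{0,1\}^{\mathbb Z}$ such that:*

1. *for arbitrarily large $\ell$, at least $2^{\ell/2}$ words of length $\ell$ occur in $\Omega$;*
2. *for every nonempty open $V\subset\Omega$ there are $k\ge1$ and a continuous map $r\colon\Omega\to\mathbb Z/k\mathbb Z$ with $r\circ\sigma=r+1$ and $r^{-1}(0)\subset V$.*

*Proof.* We define words $u_n$ over $\{0,1,*\}$, of length $\ell_n$, in which more than half of the letters are stars. Start with $u_0=*$. Let $v_n$ be a concatenation of all the words obtained by filling every star of $u_n$ with $0$ or $1$. Put
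$$u_{n+1}=v_n\,u_n\cdots u_n\,v_n,$$
with so many copies of $u_n$ that more than half of the letters are still stars.

Consider the periodic sequences $\cdots u_nu_n.u_nu_n\cdots$. Passing from $n$ to $n+1$ only fills some stars, including all those in positions $[-\ell_n,\ell_n)$. Hence these sequences converge to a Toeplitz sequence $\omega\in\{0,1\}^{\mathbb Z}$. Let $\Omega$ be its orbit closure. Every $v_n$ occurs in $\omega$, which gives (1) with $\ell=\ell_n$.

A nonempty open set $V\subset\Omega$ contains a cylinder neighbourhood of some shift $\omega'$ of $\omega$. Since $\omega'$ is Toeplitz, for some $p\geq 1$ the closure $E$ of its $\sigma^p$-orbit lies in that cylinder. As $\Omega=E\cup\sigma E\cup\dots\cup\sigma^{p-1}E$, every orbit meets $V$. Thus $\Omega$ is minimal.

Now let $D\subset E$ be a minimal set of $\sigma^p$. The sets $\sigma^iD$ are finitely many minimal sets of $\sigma^p$, so any two are equal or disjoint. They cover $\Omega$ because $\Omega$ is minimal. Let $k$ be the number of distinct ones, and put $r=i \bmod k$ on $\sigma^iD$. This gives (2). □

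## 3. PSEUDO-SUSPENSIONS

3.1. **The construction.** We recall the construction of [4]. Given a homeomorphism $h$ of a compact metric space $C$, let $\mathbb A_C$ be the quotient of $\widetilde{\mathbb A}\times C$ by the $\mathbb Z$-action generated by $(z,c)\mapsto(z+1,h^{-1}c)$. It is compact and metrizable, and its points satisfy
$$[z+n,c]=[z,h^nc].$$
Define
$$\pi[z,c]=q(z),\qquad H_C[z,c]=[Gz,c],\qquad \Psi_C=\pi^{-1}(\Psi).$$
For each $z$, the map $c\mapsto[z,c]$ is a homeomorphism of $C$ onto the fibre $\pi^{-1}(q(z))$. The map $H_C$ is a homeomorphism of $\mathbb A_C$ with $\pi\circ H_C=H\circ\pi$, so it preserves the *pseudo-suspension* $\Psi_C$.

**LEMMA 3.1.** *If $h$ is minimal, then $\Psi_C$ is a continuum.*

*Proof.* Fix $c\in C$, and let $A_n$ be as in (P2). The strip $q^{-1}(A_n)\times\{c\}$ is connected. Its image in $\mathbb A_C$ contains $[z,h^jc]$ for all $z\in q^{-1}(A_n)$ and $j\in\mathbb Z$, so it is dense in $\pi^{-1}(A_n)$. Thus $\Psi_C$ is the intersection of the decreasing continua $\pi^{-1}(A_n)$. □

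Call a continuum $K\subset\Psi_C$ *small* if $\pi(K)\ne\Psi$, and *large* otherwise.

**LEMMA 3.2.** *If $C$ is totally disconnected, then any two small continua in $\Psi_C$ that meet are nested.*

*Proof.* Let $K$ and $L$ be such continua. By (P1) we may assume that $\pi(K)\subset\pi(L)$. Take an open disc that meets $\Psi$ and misses $\pi(L)$. By (P3) it meets both components of $\mathbb A\setminus\Psi$, so some arc joins the two boundary circles and misses $\pi(L)$.

Over the complement of this arc, $q$ has a continuous section $s$. The map $(a,c)\mapsto[s(a),c]$ identifies $\pi(L)\times C$ with $\pi^{-1}(\pi(L))$. The connected set $K\cup L$ lies in a single slice $\pi(L)\times\{c\}$, on which $\pi$ is injective. Hence $K\subset L$. □

3.2. **Finite covers.** When $C=\mathbb Z/k\mathbb Z$ and $h(i)=i+1$, we write $\Psi_k$ and $H_k$ for $\Psi_C$ and $H_C$.

**LEMMA 3.3.** *The map $H_k$ is minimal on $\Psi_k$, and the only large continuum in $\Psi_k$ is $\Psi_k$ itself.*

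*Proof.* The homeomorphism $\tau[z,i]=[z,i+1]$ has order $k$, commutes with $H_k$, and permutes each fibre of $\pi$ transitively. Since $\Psi_k$ is connected by Lemma 3.1, we have:

$(*)$ *If $Y\subset\Psi_k$ is closed, $\pi(Y)=\Psi$, and any two of the sets $\tau^iY$ are equal or disjoint, then $Y=\Psi_k$.*

Indeed, the distinct sets $\tau^iY$ form a finite partition of $\Psi_k$ into closed sets.

Let $Y\subset\Psi_k$ be a minimal set of $H_k$. Then $\pi(Y)=\Psi$ because $H|_\Psi$ is minimal. The sets $\tau^iY$ are all minimal, so any two are equal or disjoint. By $(*)$, $Y=\Psi_k$.

By compactness of the fibres and Zorn's lemma, every large continuum contains a large continuum $K$ whose proper subcontinua are all small. We claim that for every $x\in K$,
$$K=\overline{\textstyle\bigcup\{L\subset\Psi_k : L\text{ is a small continuum containing }x\}}.\tag{3.1}$$
The proper subcontinua of $K$ containing $x$ are small and have dense union in $K$. This gives the inclusion $\subset$. Conversely, a small continuum $L\ni x$ does not contain $K$. By the same density, it fails to contain some proper subcontinuum $K'\ni x$ of $K$. Lemma 3.2 gives $L\subset K'\subset K$, which proves (3.1).

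The same argument applies to each $\tau^iK$, and the right side of (3.1) depends only on $x$. So any two of the sets $\tau^iK$ are equal or disjoint. By $(*)$, $K=\Psi_k$. □

## 4. MINIMALITY AND HEREDITARY INDECOMPOSABILITY

We now take $(C,h)=(\Omega,\sigma)$, the subshift of Lemma 2.2.

**PROPOSITION 4.1.** *The space $\Psi_\Omega$ is a hereditarily indecomposable continuum, and $H_\Omega$ is minimal on it.*

*Proof.* By Lemma 3.1, $\Psi_\Omega$ is a continuum. Let $Y$ be a nonempty proper closed subset of it. Choose $z\in q^{-1}(\Psi)$ for which the open set
$$V=\{c\in\Omega:[z,c]\notin Y\}$$
is nonempty, and take $k$ and $r$ from Lemma 2.2(2). The continuous map
$$R\colon\Psi_\Omega\to\Psi_k,\qquad R[y,c]=[y,r(c)],$$
is well defined and satisfies $\pi\circ R=\pi$ and $R\circ H_\Omega=H_k\circ R$. Since $r^{-1}(0)\subset V$, the point $[z,0]$ is not in $R(Y)$. Thus $R(Y)$ is a nonempty proper closed subset of $\Psi_k$.

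By Lemma 3.3, $R(Y)$ is neither invariant nor a large continuum. Therefore $Y$ is neither invariant nor a large continuum. The first conclusion says that $H_\Omega$ is minimal on $\Psi_\Omega$. The second says that all proper subcontinua of $\Psi_\Omega$ are small, so by Lemma 3.2 any two that meet are nested. □

## 5. WEAK MIXING

*Proof of Theorem 1.2.* Let $T$ be a minimal homeomorphism of a hereditarily indecomposable continuum $X$. Suppose that $\chi$ is a nonconstant eigenfunction, with $\chi\circ T=\chi+\lambda$.

Choose $x_0\in X$ and a closed arc $J\subset\mathbb R/\mathbb Z$ centred at $\chi(x_0)$, of length less than $1/2$, that does not contain $\chi(X)$. Let $K$ be the component of $x_0$ in $\chi^{-1}(J)$. By boundary bumping, $\chi(K)$ contains an endpoint of $J$ as well as its centre. Hence
$$\chi(K)=[a,a+t]\qquad\text{with }0<t<1/2.$$

Pick $x,y\in K$ with $\chi(x)=a$ and $\chi(y)=a+t$. By minimality, $T^{n_i}x\to y$ for some sequence $(n_i)$. Applying $\chi$ gives $n_i\lambda\to t$ in $\mathbb R/\mathbb Z$. After passing to a subsequence, the continua $T^{n_i}K$ converge to a continuum $L$. Then $y\in L$, and
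$$\chi(L)=\lim_{i\to\infty}\big(\chi(K)+n_i\lambda\big)=[a+t,a+2t].$$
So $K$ and $L$ meet at $y$, but they are not nested, because their images under $\chi$ are not. This contradicts hereditary indecomposability. Thus every eigenfunction is constant, and $T$ is weakly mixing. □

## 6. AN ESTIMATE OF ENTROPY

**PROPOSITION 6.1.** *The entropy of $H_\Omega$ on $\Psi_\Omega$ is at least $\frac12\log2$.*

*Proof.* Fix a compatible metric $d$ on $\mathbb A_\Omega$. Consider the triples $(y,c,c')\in[0,1]^2\times\Omega\times\Omega$ for which $c$ and $c'$ differ at some position in $[0,b)$. They form a compact set on which $[y,c]\ne[y,c']$. So there is $\delta>0$ such that $d([y,c],[y,c'])>\delta$ for all these triples.

Fix $z\in q^{-1}(\Psi)$ with $0\le\theta(z)<1$. Put $a_i=\lfloor\theta(G^iz)\rfloor$ and $z_i=G^iz-a_i\in[0,1]^2$. Then $a_0=0$, and $1\le a_{i+1}-a_i\le b$ by (2.1). Moreover,
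$$H_\Omega^i[z,c]=[z_i,\sigma^{a_i}c].$$

Suppose that $c,c'\in\Omega$ differ at a position $j\in[0,\ell)$. Choose $i\geq 0$ with $a_i\le j<a_{i+1}$. Then $i\le j<\ell$, and $\sigma^{a_i}c$ and $\sigma^{a_i}c'$ differ at the position $j-a_i\in[0,b)$. Hence $d(H_\Omega^i[z,c],H_\Omega^i[z,c'])>\delta$.

By Lemma 2.2(1), for arbitrarily large $\ell$ the space $\Psi_\Omega$ therefore contains an $(\ell,\delta)$-separated set of at least $2^{\ell/2}$ points. □

## 7. THE SMOOTH EXTENSION

It remains to place $\Omega$ in a surface. The next lemma is a standard instance of Smale's horseshoe. We prove it by the homoclinic coding familiar from [11, 15].

**LEMMA 7.1.** *The full shift on two symbols is conjugate to a subsystem of an automorphism $f\in SL(2,\mathbb Z)$ of $\mathbb T^2$.*

*Proof.* Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\|\cdot\|$ denote the distance to $0$ in $\mathbb T^2$. Take a point $w\ne0$ lying on both the stable and the unstable line of $0$. Then $\|B^nw\|\to0$ exponentially as $|n|\to\infty$, so a sufficiently high power $f$ of $B$ satisfies
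$$\sum_{n\ne0}\|f^nw\|<\|w\|.$$
The map $\phi(c)=\sum_{n\in\mathbb Z}c_nf^{-n}w$ is continuous on $\{0,1\}^{\mathbb Z}$, and $\phi\circ\sigma=f\circ\phi$. If $\phi(c)=\phi(c')$, the inequality forces $c_0=c_0'$. Applying this to all shifts gives $c=c'$. □

*Proof of Theorem 1.1.* By Lemma 7.1 we may regard $(\Omega,\sigma)$ as a subsystem of $(\mathbb T^2,f)$. Apply the construction of Section 3.1 to $(\mathbb T^2,f)$, and put
$$M=\mathbb A_{\mathbb T^2},\qquad F=H_{\mathbb T^2},\qquad X=\Psi_\Omega\subset M.$$

The $\mathbb Z$-action on $\widetilde{\mathbb A}\times\mathbb T^2$ that defines $M$ is smooth, free and properly discontinuous, and it preserves the product volume form. So $M$ is a compact smooth 4-manifold with a volume form. The diffeomorphism $G\times\mathrm{id}$ commutes with the action and preserves that form. Hence the induced map $F$ is a volume preserving $C^\infty$ diffeomorphism of $M$, and it agrees with $H_\Omega$ on $X$.

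By Proposition 4.1, $X$ is a hereditarily indecomposable continuum and a minimal set of $F$. By Theorem 1.2, $F|_X$ is weakly mixing. Finally, Proposition 6.1 and the smoothness of $F$ give
$$\tfrac12\log2\le h_{\rm top}(F|_X)\le h_{\rm top}(F)<\infty.\qquad\square$$

## 8. CONCLUDING REMARKS

Smoothness and preservation of area were used only in Section 7. Sections 3–6 apply, with the same subshift $\Omega$, to every homeomorphism of $\mathbb A$ that is isotopic to the identity and has an essential pseudo-circle as a minimal set. No condition on the rotation number is needed.

Question 11.5 of [4] asks whether a minimal homeomorphism of an indecomposable cofrontier can have an irrational rotation as a factor. Theorem 1.2 gives a negative answer when the cofrontier is hereditarily indecomposable. Our argument does not decide the general case.

## REFERENCES

[1] D. P. Bellamy and W. Lewis, *An orientation reversing homeomorphism of the plane with invariant pseudo-arc*, Proc. Amer. Math. Soc. 114 (1992), 1145–1149.

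[2] R. H. Bing, *Concerning hereditarily indecomposable continua*, Pacific J. Math. 1 (1951), 43–51.

[3] J. P. Boroński, J. Činč and P. Oprocha, *Beyond 0 and ∞: a solution to the Barge entropy conjecture*, arXiv:2105.11133.

[4] J. P. Boroński, A. Clark and P. Oprocha, *New exotic minimal sets from pseudo-suspensions of Cantor systems*, J. Dynam. Differential Equations 35 (2023), 1175–1201. Numbering refers to arXiv:1609.09121.

[5] J. Boroński and A. Kwiatkowska, *Universal minimal flows of the homeomorphism groups of pseudo-solenoids are non-metrizable*, arXiv:2607.02138.

[6] M. Handel, *A pathological area preserving $C^\infty$ diffeomorphism of the plane*, Proc. Amer. Math. Soc. 86 (1982), 163–168.

[7] J. W. Heath, *Weakly confluent, 2-to-1 maps on hereditarily indecomposable continua*, Proc. Amer. Math. Soc. 117 (1993), 569–573.

[8] S. Ito, *An estimate from above for the entropy and the topological entropy of a $C^1$-diffeomorphism*, Proc. Japan Acad. 46 (1970), 226–230.

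[9] K. Jacobs and M. Keane, *0-1-sequences of Toeplitz type*, Z. Wahrsch. Verw. Gebiete 13 (1969), 123–131.

[10] H. B. Keynes and J. B. Robertson, *Eigenvalue theorems in topological transformation groups*, Trans. Amer. Math. Soc. 139 (1969), 359–369.

[11] D. Lind and K. Schmidt, *Homoclinic points of algebraic $\mathbb Z^d$-actions*, J. Amer. Math. Soc. 12 (1999), 953–980.

[12] C. Mouron, *Entropy of shift maps of the pseudo-arc*, Topology Appl. 159 (2012), 34–39.

[13] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, New York, 1992.

[14] K. Petersen, *Disjointness and weak mixing of minimal sets*, Proc. Amer. Math. Soc. 24 (1970), 278–280.

[15] A. M. Vershik, *Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts*, Funct. Anal. Appl. 26 (1992), 170–173.

[16] S. Williams, *Toeplitz minimal flows which are not uniquely ergodic*, Z. Wahrsch. Verw. Gebiete 67 (1984), 95–107.
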